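\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\st}{\ \ \textit{st.}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{A short proof of the mean-field limit for local-density dependent Markov processes on graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Keliger, Horv\'ath and Tak\'acs proved that local-density dependent Markov processes on graphs sampled from a graphon converge, on bounded time intervals, to the solution of a non-local differential equation. We give a short, self-contained proof. It compares the process directly with its limit through one Gronwall inequality, with no intermediate dynamics, spectral estimate or compactness argument. The rates are arbitrary Lipschitz functions, and the initial states may depend on each other and on the graph. The same proof removes the logarithm from the degree condition and relaxes the continuity assumptions.
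\end{abstract}

\section{Introduction}

In many models of spreading on a network, each vertex jumps between finitely many states at rates determined by how many of its neighbors are in each state. On the complete graph, the large population limit is given by Kurtz's theorem \cite{kurtz}. For graphs sampled from a graphon, Keliger, Horv\'ath and Tak\'acs \cite[Theorem 1]{KHT} identified the limit as the solution of a non-local equation, provided that the average degree grows faster than the logarithm of the number of vertices.

The difficulty is that the convergence is only weak. The state of a vertex is a vector of zeros and ones, so the process is in general far from its limit in $L^1$, even at time zero. In \cite{KHT} this is overcome by averaging the process over boxes and discretizing the equation to match.

The contribution of this paper is a proof that needs neither step. We integrate the error against a fixed bounded test function, take the upper limit of its expected size as the graph grows, and only then take the supremum over test functions. The resulting quantity $D(t)$ satisfies $D(t)\leq C\int_0^t D(\tau)\dd\tau$, so it vanishes. The one fact needed about the random graph follows from a union bound. No result of \cite{KHT} is used in the proof.

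Section \ref{s:related} discusses earlier work. Section \ref{s:graphons} introduces the graphs and proves the estimate we need for them. Section \ref{s:setup} defines the process and states the theorem. Section \ref{s:pde} constructs the solution of the limit equation, Section \ref{s:conv} proves convergence, and Section \ref{s:concl} closes with remarks.

\section{Related works}
\label{s:related}

The proof in \cite{KHT} passes from the process to its averages over $M$ boxes, from these to a system of ODEs with a discretized kernel, and from that system to the limit equation. This takes two Gronwall arguments, and discretization errors have to be carried through the dynamics. The graph is controlled by a quoted concentration result in the $L^2$ operator norm, which is the source of the logarithmic degree condition.

In \cite{delmas}, Delmas, Frasca, Garin, Tran, Velleret and Zitt treat the SIS process on general feature spaces. For that process they already dispense with the logarithm and allow almost everywhere continuous kernels. Their proof combines tightness, uniqueness for the limit equation, and a coupling with an epidemic on the complete graph.

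Quantitative results are known in other settings. In \cite{quasi}, Keliger bounds the error of the homogeneous mean-field approximation in terms of the discrepancy of the graph. In \cite{AG}, Allmeier and Gast use a generator comparison to bound the bias for piecewise Lipschitz graphons, with the equation started from the microscopic configuration. In \cite{DK}, Dionigi and Keliger obtain sharp rates on stochastic block models with polynomially growing degrees. In the last two papers the rates are affine in the states of the neighbors.

Several of our ingredients are borrowed. The combination of a martingale decomposition with the inequalities of Doob and Gronwall is classical; see \cite{DN}. The union bound in Lemma \ref{l:graph} is that of Gu\'edon and Vershynin \cite[Lemma 4.1]{GV}, which Oliveira and Reis \cite{OR} applied to interacting diffusions. Placing a supremum over bounded test functions outside the expectation is common in the analysis of particle filters; see, for example, \cite{RvH}. Our final passage from a grid to all intervals is as in \cite{KHT}. What we add is the observation that, once the limit in $N$ is also taken inside that supremum, the Gronwall inequality closes with only weakly convergent initial data.

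\section{Graphs and graphons}
\label{s:graphons}

By a \emph{graphon} we mean a symmetric Borel function $W:[0,1]^2\to[0,1]$. Its integral operator
$$\W h(x)=\int_0^1 W(x,y)h(y)\dd y$$
acts on vector-valued functions one component at a time.

Let $I_i^N=[\frac{i-1}{N},\frac iN)$ for $1\leq i\leq N$, with the point $1$ added to $I_N^N$. A simple graph $G^N$ on $\{1,\dots,N\}$ with adjacency matrix $(a_{ij}^N)$ is represented by the graphon $W^N$ that equals $a_{ij}^N$ on $I_i^N\times I_j^N$. Its operator is $\W^N$.

\subsubsection*{Sampling}

Let $\kappa^N>0$ be density parameters with $\kappa^NW\leq1$. Let $U_1^N\leq\dots\leq U_N^N$ be either the points $i/N$ or the order statistics of $N$ independent uniform variables on $[0,1]$. We say that $G^N$ is \emph{sampled from $W$} if, given these points, the $a_{ij}^N$ with $i<j$ are independent Bernoulli variables with means $p_{ij}=\kappa^NW(U_i^N,U_j^N)$. We put $p_{ji}=p_{ij}$ and $p_{ii}=0$.

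\subsubsection*{Norms}

For a finite set $\cS$, we write $(e_s)_{s\in\cS}$ for the standard basis of $\R^\cS$ and $\Delta$ for the set of probability vectors. The symbol $\|\cdot\|$ stands for the $\ell^1$ norm on $\R^\cS$ and for the induced matrix norm, which is the largest absolute column sum. For $g:[0,1]\to\R^\cS$ we set
$$\|g\|_1=\int_0^1\|g(x)\|\dd x,\qquad
\|g\|_\I=\sum_{s\in\cS}\sup_{J\in\I}\left|\int_Jg_s(x)\dd x\right|,$$
where $\I$ is the family of subintervals of $[0,1]$. For an integral operator $\mathbb V$ with a bounded real kernel $V$, we set
$$\|\mathbb V\|_{\infty\to1}=\sup_{|h|\leq1}\|\mathbb Vh\|_1
=\sup_{|g|,|h|\leq1}\iint g(x)V(x,y)h(y)\dd x\dd y,$$
where $g$ and $h$ are scalar. This is at most $\iint|V|$, and also at most the $L^2$ operator norm of $\mathbb V$.

\subsubsection*{Convergence of the sampled graphs}

The graph enters our proof only through
$$\varepsilon_N:=\left\|\frac1{\kappa^N}\W^N-\W\right\|_{\infty\to1}.$$
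As in \cite{KHT}, \textit{st.} marks convergence in probability as $N\to\infty$.

\begin{lemma}
\label{l:graph}
Let $G^N$ be sampled from an almost everywhere continuous graphon $W$, and let $N\kappa^N\to\infty$. Then $\varepsilon_N\to0\st$
\end{lemma}

\begin{proof}(Lemma \ref{l:graph})
Let $\overline W^N$ be the graphon equal to $p_{ij}/\kappa^N$ on $I_i^N\times I_j^N$. If $x\in I_i^N$, then $U_i^N$ has mean within $1/N$ of $x$ and variance at most $1/N$, since it either equals $i/N$ or has the $\mathrm{Beta}(i,N+1-i)$ law. Hence $\overline W^N(x,y)\to W(x,y)$ in probability at every continuity point with $x\neq y$. Bounded convergence gives
$$\E\|\overline\W^N-\W\|_{\infty\to1}\leq\E\iint|\overline W^N-W|\to0.$$

A bilinear form on $[-1,1]^N\times[-1,1]^N$ attains its maximum at a pair of sign vectors, so
$$\left\|\frac1{\kappa^N}\W^N-\overline\W^N\right\|_{\infty\to1}
=\frac2{\kappa^NN^2}\max_{g,h\in\{\pm1\}^N}Z_{g,h},$$
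where $Z_{g,h}=\sum_{i<j}\frac12(g_ih_j+g_jh_i)(a_{ij}^N-p_{ij})$. Condition on the points $U_i^N$. For $|z|\leq1$ we have
$$\E e^{z(a_{ij}^N-p_{ij})}\leq e^{p_{ij}(e^z-1-z)}\leq e^{\kappa^Nz^2},$$
so by independence $\E e^{\delta Z_{g,h}}\leq e^{\delta^2\kappa^NN^2/2}$ for $0<\delta\leq1$. Markov's inequality and a union bound give
$$\pr\left(\max_{g,h}Z_{g,h}\geq\delta\kappa^NN^2\right)\leq4^Ne^{-\delta^2\kappa^NN^2/2}.$$
The right side does not depend on the $U_i^N$, and it tends to zero because $N\kappa^N\to\infty$. The triangle inequality finishes the proof.
\end{proof}

\section{Setup of the model}
\label{s:setup}

\subsection{The process on a finite graph}

Each vertex of $G^N$ has a state in the finite set $\cS$. We write $\xi_i^N(t)=e_s$ when vertex $i$ is in state $s$ at time $t$, and we define its \emph{environment vector} by
$$\phi_i^N(t)=\frac1{N\kappa^N}\sum_{j=1}^Na_{ij}^N\xi_j^N(t).$$
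For $x\in I_i^N$ put $\xi^N(t,x)=\xi_i^N(t)$ and $\phi^N(t,x)=\phi_i^N(t)$. We often omit $x$; for instance, $\phi^N(t)=\frac1{\kappa^N}\W^N\xi^N(t)$.

Given $G^N$ and $\xi^N(0)$, the process is the finite Markov chain in which vertex $i$ jumps from $s'$ to $s\neq s'$ at rate $q_{ss'}(\phi_i^N(t))$. The initial configuration may depend on the graph in any way. The functions $q_{ss'}$ are nonnegative and globally Lipschitz on $[0,\infty)^\cS$. We complete them to a matrix $Q=(q_{ss'})$ whose columns sum to zero, and fix $L>0$ such that
\begin{equation}
\label{eq:Lip}
\|Q(\phi)-Q(\psi)\|\leq L\|\phi-\psi\|,\qquad\|Q(\phi)\|\leq L(1+\|\phi\|).
\end{equation}

\subsection{The PDE limit}

The limit equation is
\begin{equation}
\label{eq:PDE}
\partial_tu(t,x)=Q(\W u(t,x))\,u(t,x).
\end{equation}
Section \ref{s:pde} shows that every Borel initial condition $u(0):[0,1]\to\Delta$ determines a unique $\Delta$-valued solution $u$.

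\begin{theorem}
\label{t:main}
Let $W$ be a graphon, let $u(0):[0,1]\to\Delta$ be Borel, and suppose that $\|\xi^N(0)-u(0)\|_\I\to0\st$ Assume one of the following:
\begin{itemize}
\item[(a)] $W$ is almost everywhere continuous, $G^N$ is sampled from $W$, and $N\kappa^N\to\infty$;
\item[(b)] $G^N$ is any sequence of deterministic or random graphs with $\varepsilon_N\to0\st$
\end{itemize}
Then, for every $T>0$,
$$\sup_{0\leq t\leq T}\|\xi^N(t)-u(t)\|_\I\to0\st$$
\end{theorem}

Theorem 1 of \cite{KHT} is the case of (a) in which $W$ and $u(0)$ are continuous and $\log N/(N\kappa^N)\to0$. There $u(0)$ automatically takes values in $\Delta$, because it is continuous and its averages over intervals are limits of points of $\Delta$. Case (b) includes the graph sequences converging in $L^2$ operator norm that are mentioned after that theorem.

The idea of the proof is as follows. Up to a term of order $\varepsilon_N$, the drift of the error $\xi^N-u$ depends on the error in two ways. The error is multiplied by $Q(\W u)$, and it is integrated against $W(x,\cdot)$. Both functions are bounded and deterministic. So the error seen by one test function is controlled by the errors seen at earlier times by other test functions, none of which depends on $N$.

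\section{Well-posedness of the PDE}
\label{s:pde}

For completeness we construct $u$ by the standard fixed point argument.

\begin{prop}
\label{p:pde}
For every Borel $u(0):[0,1]\to\Delta$, equation \eqref{eq:PDE} has exactly one Borel solution $u:[0,\infty)\times[0,1]\to\Delta$. It is continuous if $W$ and $u(0)$ are.
\end{prop}

\begin{proof}(Proposition \ref{p:pde})
Fix $T>0$. The Borel functions $v:[0,T]\times[0,1]\to\Delta$ that are continuous in $t$ form a complete metric space $X$ under
$$\rho(v,w)=\sup_{t,x}e^{-2Lt}\|v(t,x)-w(t,x)\|.$$
For $v\in X$, let $P_x^v(t,\tau)$, $t\geq\tau$, be the propagator of the linear equation $p'(t)=Q(\W v(t,x))p(t)$. This is a Kolmogorov forward equation, so $P_x^v(t,\tau)$ is column stochastic and has norm $1$. It is Borel in $x$, being a limit of Picard iterates. Thus $\Phi v(t,x):=P_x^v(t,0)u(0,x)$ defines a map $X\to X$ whose fixed points are the solutions on $[0,T]$. By variation of constants,
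$$(\Phi v-\Phi w)(t,x)=\int_0^tP_x^v(t,\tau)\big[Q(\W v(\tau,x))-Q(\W w(\tau,x))\big]\Phi w(\tau,x)\dd\tau.$$
The integrand has norm at most $Le^{2L\tau}\rho(v,w)$, so $\rho(\Phi v,\Phi w)\leq\frac12\rho(v,w)$. Hence there is a unique solution on each $[0,T]$. If $W$ and $u(0)$ are continuous, $\Phi$ preserves the closed set of continuous functions in $X$, which therefore contains the fixed point.
\end{proof}

\section{Convergence of the stochastic process}
\label{s:conv}

By Lemma \ref{l:graph}, (a) implies (b), so we assume (b). The event $\{\varepsilon_N\leq1\}$ depends only on the graph and has probability tending to one. Conditioning on it affects neither the dynamics on a given graph nor convergence in probability. We may therefore assume that $\varepsilon_N\leq1$, and then $\E\varepsilon_N\to0$.

Write $\eta^N=\xi^N-u$, so that $|\eta_s^N(t,x)|\leq1$ and $\|\eta^N(t,x)\|\leq2$. Let $\cF$ be the set of deterministic Borel functions $f:[0,1]\to[-1,1]^\cS$, and put
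$$\langle f,g\rangle=\int_0^1f(x)^\top g(x)\dd x.$$
Then $|\langle f,g\rangle|\leq\|g\|_1$ for $f\in\cF$.

We use Dynkin's formula in the following form. If $Y$ is a finite Markov chain with jump rates $r(y,z)$ and $F$ is a real function, then
$$M(t)=F(Y_t)-F(Y_0)-\int_0^t\sum_zr(Y_\tau,z)\big(F(z)-F(Y_\tau)\big)\dd\tau$$
is a martingale, and $\E M(T)^2=\E\int_0^T\sum_zr(Y_\tau,z)(F(z)-F(Y_\tau))^2\dd\tau$. For our chain, given $G^N$, the function $F=\langle f,\cdot\rangle$ yields the martingale
\begin{equation}
\label{eq:M}
M_f^N(t)=\langle f,\xi^N(t)-\xi^N(0)\rangle-\int_0^t\big\langle f,Q(\phi^N(\tau))\xi^N(\tau)\big\rangle\dd\tau.
\end{equation}

\begin{lemma}
\label{l:small}
For every fixed $f\in\cF$ and $T>0$,
$$\E|\langle f,\eta^N(0)\rangle|\to0\qquad\text{and}\qquad\E\sup_{t\leq T}|M_f^N(t)|\to0.$$
\end{lemma}

\begin{proof}(Lemma \ref{l:small})
If $g$ is a step function on finitely many intervals, then
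$$|\langle f,\eta^N(0)\rangle|\leq\|f-g\|_1+C_g\|\eta^N(0)\|_\I,$$
where $C_g$ depends only on $g$. The last term is bounded and tends to zero in probability, hence in mean. Step functions are dense in $L^1$, so the first claim follows.

A jump changes $\langle f,\xi^N\rangle$ by at most $2/N$. Also $\|\phi^N(t)\|_1=\|\frac1{\kappa^N}\W^N\mathbf 1\|_1\leq1+\varepsilon_N\leq2$, so by \eqref{eq:Lip} the total jump rate is at most
$$\sum_{i=1}^N\|Q(\phi_i^N(t))\|\leq NL\big(1+\|\phi^N(t)\|_1\big)\leq3LN.$$
Doob's inequality now gives
\[
\E\sup_{t\leq T}M_f^N(t)^2\leq4\,\E M_f^N(T)^2\leq4\cdot3LNT\cdot\frac4{N^2}\to0.\qedhere
\]
\end{proof}

\begin{proof}(Theorem \ref{t:main})
Define
$$D(t):=\sup_{f\in\cF}\ \limsup_{N\to\infty}\ \E\sup_{r\leq t}|\langle f,\eta^N(r)\rangle|.$$
This function takes values in $[0,2]$ and is nondecreasing, hence measurable. We show that it vanishes.

Let $B(\tau,x)=Q(\W u(\tau,x))$ and fix $f\in\cF$. By \eqref{eq:PDE} and \eqref{eq:M},
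\begin{equation}
\label{eq:error}
\begin{split}
\langle f,\eta^N(t)\rangle={}&\langle f,\eta^N(0)\rangle+M_f^N(t)+\int_0^t\langle B(\tau)^\top f,\eta^N(\tau)\rangle\dd\tau\\
&+\int_0^t\big\langle f,[Q(\phi^N(\tau))-B(\tau)]\,\xi^N(\tau)\big\rangle\dd\tau.
\end{split}
\end{equation}
Since $\|\xi^N(\tau,x)\|=1$, the last integrand is at most $L\|\phi^N(\tau)-\W u(\tau)\|_1$ in absolute value. Put $w_{x,s}=W(x,\cdot)\,e_s$. The identity $\phi^N-\W u=(\frac1{\kappa^N}\W^N-\W)\xi^N+\W\eta^N$ gives
$$\|\phi^N(\tau)-\W u(\tau)\|_1\leq|\cS|\,\varepsilon_N+\sum_{s\in\cS}\int_0^1|\langle w_{x,s},\eta^N(\tau)\rangle|\dd x.$$
This holds for every configuration, however it depends on the graph. Insert it in \eqref{eq:error}, and take the supremum over time and then the expectation. By Lemma \ref{l:small} and $\E\varepsilon_N\to0$,
\begin{equation}
\label{eq:closed}
\begin{split}
\E\sup_{r\leq t}|\langle f,\eta^N(r)\rangle|\leq o(1)&+\int_0^t\E|\langle B(\tau)^\top f,\eta^N(\tau)\rangle|\dd\tau\\
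&+L\sum_{s\in\cS}\int_0^t\!\!\int_0^1\E|\langle w_{x,s},\eta^N(\tau)\rangle|\dd x\dd\tau,
\end{split}
\end{equation}
where $o(1)$ tends to zero as $N\to\infty$ with $f$ and $t$ fixed.

We have $\|\W u(\tau,x)\|\leq1$, so $\|B(\tau,x)\|\leq2L$ by \eqref{eq:Lip}. Thus, for fixed $\tau$, $x$ and $s$, both $\frac1{2L}B(\tau)^\top f$ and $w_{x,s}$ belong to $\cF$, and neither depends on $N$. The two integrands in \eqref{eq:closed} therefore have upper limits at most $2LD(\tau)$ and $D(\tau)$. They are bounded by $4L$ and $2$, so the reverse Fatou lemma applies. Taking $\limsup_N$ in \eqref{eq:closed}, and then the supremum over $f$, we obtain
$$D(t)\leq L(2+|\cS|)\int_0^tD(\tau)\dd\tau.$$
By Gronwall's inequality, $D\equiv0$.

Finally, fix an integer $m\geq1$. Up to a set of measure at most $2/m$, any interval is a union of some of $I_1^m,\dots,I_m^m$. Hence
$$\|\eta^N(t)\|_\I\leq\frac{2|\cS|}m+\sum_{s\in\cS}\sum_{k=1}^m\big|\langle\mathbf 1_{I_k^m}e_s,\eta^N(t)\rangle\big|.$$
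As $D(T)=0$, it follows that $\limsup_N\E\sup_{t\leq T}\|\eta^N(t)\|_\I\leq2|\cS|/m$. Since $m$ is arbitrary, we have convergence in mean, and hence in probability.
\end{proof}

\section{Conclusion}
\label{s:concl}

The mean-field theorem of \cite{KHT} follows from a union bound for the graph, a second moment bound for a scalar martingale, and one Gronwall inequality. Continuity of $W$ is used only to identify the limit of the sampled graphs, and continuity of $u(0)$ is not needed. The condition $N\kappa^N\to\infty$ cannot be dropped, as the example with bounded average degree in \cite[Theorem 2]{KHT} shows.

The order of the operations in $D$ is essential. Take two states, $u(0)\equiv(\frac12,\frac12)$, and vertices whose initial states alternate. Then $\|\eta^N(0)\|_\I\to0$, whereas $\sup_{f\in\cF}\E|\langle f,\eta^N(0)\rangle|=1$ for every $N$. Like the original theorem, ours gives no rate of convergence. For rates under further assumptions, see \cite{AG,DK,quasi}.

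\end{document}
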